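\documentclass[aps,twocolumn,reprint,pre]{revtex4-1}
\usepackage{bm,amssymb,amsmath}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\q}{\bm{q}}
\newcommand{\kk}{\bm{k}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title{Full time dependence of the density correlation of noninteracting Brownian particles in a strong quenched random potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the equilibrium density correlation function of noninteracting Brownian particles in a smooth, positively correlated Gaussian random potential in the limit of strong disorder, in every dimension $d\ge2$. Lee and Yeo [arXiv:2006.06161] showed by a zero-frequency calculation that the connected correlation always decays to zero, but that calculation gives no time scale. We prove that the correlation converges, uniformly in time, to an explicit Ornstein-Uhlenbeck factor times an error function of $\ln t$. Its half-life satisfies $\ln\tau=\Delta(\bm0)/T^2+E_c/T+o(1/T)$, where $\Delta(\bm0)$ is the variance of the potential and $E_c$ is its percolation level. To this accuracy the half-life is independent of the wave number down to $\exp[-\Delta(\bm0)/4T^2]$, below which it follows a diffusive law. Through the fluctuation dissipation relation, the result extends the known zero-frequency value of the response function to all frequencies. The derivation uses no resummation or closure approximation.
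\end{abstract}

\maketitle

\section{Introduction}

Brownian motion in a frozen energy landscape is a basic model of slow transport, and it can be realized with colloids in random light fields \cite{evers}. Much of the theory concerns the long-time diffusion constant \cite{zwanzig,dean}. For a short-ranged Gaussian potential this constant is positive at every temperature \cite{demasi}. Less is known about the density correlation function, which describes relaxation on a finite length scale.

For this function the mode coupling theory \cite{konincks} and the renormalized field theory of Kim, Fuchs and Krakoviack \cite{kim} predict a loss of ergodicity at strong disorder. Lee and Yeo \cite{lee} summed all diagrams for the response function at zero frequency and obtained $\tilde R(\q,0)=\rho_0/T$. They concluded that the connected correlation decays to zero for any disorder strength, and they left its full time dependence open. Their result does not say when or how the decay occurs in the regime where the approximate theories freeze. The algebraic tail found in Refs.~\cite{kim,lee} is a result of first order in the disorder.

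There is a well-known physical picture of this regime. In trap models with Gaussian energies, the equilibrium trapping times are lognormal, grow as $\exp(\mathrm{const}/T^2)$, and decouple from the diffusion constant \cite{bassler,monthus,heuer}. Critical path analysis relates the conductivity of a strongly disordered medium to a percolation threshold \cite{ahl,kozlov}. Dirichlet forms have been used for small-noise limits in random media \cite{mathieu}, and approximate closures for rugged lattice landscapes appear in Ref.~\cite{bagchi}. Our argument owes its intuition to these works. Trap models, however, postulate the wells, the escape rates and the loss of memory after an escape. We know of no derivation of the strong-disorder correlation function from the Langevin equation.

In this paper we give such a derivation. We obtain a closed formula whose error tends to zero with the temperature, uniformly over all times. It contains the initial decay, the plateau, the final relaxation, and the location of that relaxation including the percolation term. We also find the length at which it gives way to diffusive relaxation.

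In Sec.~\ref{sec:model} we set up a spectral representation and state the result. Section~\ref{sec:well} treats the motion inside a well and proves the lower bounds. The matching upper bound is proved in Sec.~\ref{sec:escape}. In Sec.~\ref{sec:resp} we deduce the relaxation time and the response function, and the last section contains a discussion. The Gaussian and geometric estimates are derived in the Appendixes.

\section{Spectral representation for Brownian particles in a quenched random potential}
\label{sec:model}

Each particle moves in $d\ge2$ dimensions according to
\begin{equation}
d\bm X=-\beta\nabla\Phi(\bm X)\,dt+\sqrt2\,d\bm B,\label{langevin}
\end{equation}
where $\bm B$ is a standard Brownian motion. The potential is $\Phi=g*W$, where $W$ is spatial white noise and $g$ is a strictly positive, rotation invariant Schwartz function. Its covariance is $\Delta=g*g$. We have chosen units in which the bare diffusion constant and $\Delta(\bm0)$ equal one, so that $\beta=1/T$ is the disorder strength. Then $0<\Delta(\x)<1$ for $\x\ne\bm0$, and
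\begin{equation}
\Delta(\x)=1-\tfrac12\kappa\x^2+O(|\x|^4),\qquad\kappa>0.
\end{equation}
The usual example is $\Delta=e^{-\x^2/2}$, with $\kappa=1$.

We write $\PP$ and $\E$ for the disorder law and average, $\Lambda_R=[-R,R]^d$, $B_r$ for the ball of radius $r$, and $\N$ for the standard normal distribution function. Positive constants $c,C$ may change from line to line. They may depend on $g$, $d$ and fixed energy levels, but not on $\beta$, $\q$ or $t$.

In equilibrium the infinite gas is a Poisson process of density $\rho_0m(\x)$, where $m=e^{-\beta\Phi-\beta^2/2}$. Only the self term contributes to the connected correlation $G_{\rho\rho}$ of Ref.~\cite{lee}. Let $P_tu(\x)$ be the thermal average of $u(\bm X_t)$ for a particle started at $\x$, and put $e_q(\x)=e^{i\q\cdot\x}$. Then $\tilde G_{\rho\rho}(\q,t)=\rho_0F(\q,t)$ with
\begin{equation}
F(\q,t)=\E[m(\bm0)P_te_q(\bm0)].
\end{equation}

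Consider the random fields of the form $e_q$ times a stationary field, with the scalar product $\langle u,v\rangle=\E[m\,u^*v]$. On this space $P_t$ is a self-adjoint contraction semigroup with Dirichlet form $\mathcal E(u)=\E[m|\nabla u|^2]$. This is the standard process of the environment seen from the particle \cite{demasi,klo}, with the phase $\q\cdot\x$ added to the environment. The spectral theorem gives
\begin{equation}
F(\q,t)=\|P_{t/2}e_q\|^2=\int_0^\infty e^{-\lambda t}\,n_q(d\lambda)\label{spectral}
\end{equation}
for a probability measure $n_q$. It also shows that $\|P_tv\|$ is nonincreasing in $t$ and that
\begin{equation}
\mathcal E(P_tv)\le\|v\|^2/t,\qquad\|P_t\psi-\psi\|^2\le t\,\mathcal E(\psi).\label{basic}
\end{equation}

Ergodicity at any fixed $\beta$ follows at once. The limit $u=P_\infty e_q$ is bounded and has zero gradient, so it is constant in space. Hence $F(\q,\infty)=\E[m(\x)e_q^*(\x)u]$ for every $\x$. For $\q\ne\bm0$ the average of $me_q^*$ over a large box tends to zero in mean square, so $F(\q,\infty)=0$.

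The disorder seen by an equilibrated particle has the law $\Q(\,\cdot\,)=\E[m(\bm0)\,\cdot\,]$. Under $\Q$ the white noise is shifted by $-\beta g$, so that
\begin{equation}
\Phi=\Psi-\beta\Delta,\label{tilt}
\end{equation}
where $\Psi$ has the original Gaussian law. The particle therefore sits in a well of depth close to $\beta$. By the Cauchy-Schwarz inequality, every event $A$ satisfies
\begin{equation}
\Q(A)\le e^{\beta^2/2}\PP(A)^{1/2}.\label{cs}
\end{equation}

Let $\mathcal C_h$ be the union of the unbounded components of $\{\Phi<h\}$, let $\theta(h)=\PP(\bm0\in\mathcal C_h)$, and let $E_c=\inf\{h:\theta(h)>0\}$. We use the following theorem of Severo (Theorem 1.2 and Remark 1.3 of Ref.~\cite{severo}), whose hypotheses our $g$ satisfies. The level $E_c$ is finite, and it is zero for $d=2$. For $R\ge2$,
\begin{align}
\PP(\{\Phi<h\}\text{ joins }\Lambda_1\text{ to }\Lambda_R^c)&\le e^{-cR},&&h<E_c,\label{sub}\\
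\PP(\Lambda_R\cap\mathcal C_h=\emptyset)&\le e^{-cR^{d-1}},&&h>E_c.\label{super}
\end{align}
For $\Delta=e^{-\x^2/2}$ and $d\ge3$ it is known that $E_c<0$ \cite{drrv}.

To state the result we define two times,
\begin{equation}
\tau_\alpha=e^{\beta^2+\beta E_c},\qquad\tau_q=\q^{-2}e^{\beta^2/2+\beta E_c},
\end{equation}
and two functions,
\begin{align}
F_0(\q,t)&=\exp\Big[-\frac{\q^2}{\kappa\beta^2}\big(1-e^{-\kappa\beta^2t}\big)\Big],\\
H(t)&=\frac12\erfc\Big[\frac{\ln(t/\tau_\alpha)}{\sqrt2\,\beta}\Big].
\end{align}
\emph{For every $\gamma<1/4$,}
\begin{equation}
\lim_{\beta\to\infty}\ \sup_{\substack{t\ge0\\|\q|\ge e^{-\gamma\beta^2}}}\big|F(\q,t)-F_0(\q,t)H(t)\big|=0.\label{main}
\end{equation}
\emph{Moreover, for every $\epsilon>0$, as $\beta\to\infty$,}
\begin{equation}
F=\begin{cases}F_0+o(1),&t\le\tau_qe^{-\epsilon\beta},\\F_0H+o(1),&t\ge\tau_qe^{\epsilon\beta},\end{cases}\label{main2}
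\end{equation}
\emph{uniformly in these ranges of $t$ and in $|\q|\ge e^{-\beta^2}$.}

We shall prove four inequalities, each uniform for $|\q|\ge e^{-\beta^2}$:
\begin{align}
F&\le F_0+o(1),&&t\ge0,\label{I}\\
F&\ge F_0H-o(1),&&t\ge0,\label{II}\\
F&\ge F_0-o(1),&&t\le\tau_qe^{-\epsilon\beta},\label{III}\\
F&\le F_0H+o(1),&&t\ge\tau_qe^{\epsilon\beta}.\label{IV}
\end{align}
They contain Eq.~(\ref{main2}). They also give Eq.~(\ref{main}), because $H\to1$ uniformly when $|\q|\ge e^{-\gamma\beta^2}$ and $t\le\tau_qe^{\beta}$.

A uniform estimate can fail only along some sequence. We therefore fix a sequence $(\beta,\q,t)$ with $\beta\to\infty$ and pass to a subsequence on which
\begin{equation}
\q/\beta\to\kk,\qquad\beta^2t\to a,\qquad\beta^{-1}\ln(t/\tau_\alpha)\to s,
\end{equation}
with infinite limits allowed. Along it, $H\to\N(-s)$.

\section{Motion inside a well and trapping in closed valleys}
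\label{sec:well}

Suppose first that $|\kk|=\infty$. The environment seen from the particle is stationary under $\Q$, and $\nabla\Phi(\bm0)=\nabla\Psi(\bm0)$. The drift in Eq.~(\ref{langevin}) thus contributes at most $C\beta t$ to the mean absolute displacement, so
\begin{equation}
|F-e^{-\q^2t}|\le C\beta|\q|t.
\end{equation}
If $\q^2t$ stays bounded, the right hand side tends to zero, $F_0-e^{-\q^2t}\to0$ and $H\to1$. If $\q^2t\to\infty$, then $F_0\to0$, and $F\to0$ by monotonicity in $t$. All four inequalities hold in both cases. From now on $\kk$ is finite.

By Eq.~(\ref{tilt}), the rescaled position $\bm Y_a=\beta\bm X_{a/\beta^2}$ has the drift $-\nabla\Psi(\bm Y/\beta)+\beta\nabla\Delta(\bm Y/\beta)$. This converges locally uniformly to $-\nabla\Psi(\bm0)-\kappa\bm Y$. On bounded intervals of $a$, therefore, $\bm Y$ converges to an Ornstein-Uhlenbeck process with a random center, and $\Phi(\bm X)+\beta\to\Psi(\bm0)$. The components of $\nabla\Psi(\bm0)$ have variance $\kappa$ and are independent of $\Psi(\bm0)$. Each component of the limiting $\bm Y_a$ is then a centered Gaussian variable of variance
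\begin{equation}
\frac{(1-e^{-\kappa a})^2}{\kappa}+\frac{1-e^{-2\kappa a}}{\kappa}=\frac{2(1-e^{-\kappa a})}{\kappa}.
\end{equation}

We define the part of the density wave carried by deep wells as
\begin{equation}
v_\sigma=e_q\,\bm1\{\Phi<-\beta-\sigma\},\qquad v_{-\infty}=e_q.
\end{equation}
For finite $a$ we have just shown that
\begin{equation}
\langle v_\sigma,P_tv_\sigma\rangle\to\N(-\sigma)\,e^{-\kk^2(1-e^{-\kappa a})/\kappa}.\label{ou}
\end{equation}
With $\sigma=-\infty$ this gives $F-F_0\to0$. Since $H\to1$, the four inequalities again hold.

It remains to treat finite $\kk$ and $a=\infty$, for which $F_0\to e^{-\kk^2/\kappa}$. Monotonicity in time and Eq.~(\ref{ou}) give
\begin{equation}
\limsup\|P_{t/2}v_\sigma\|^2\le\N(-\sigma)e^{-\kk^2/\kappa}.\label{deep}
\end{equation}
Setting $\sigma=-\infty$ proves Eq.~(\ref{I}).

For the lower bounds we fix $h<h_0<E_c$. We call the component $\mathcal V(\x)$ of $\{\Phi<h_0\}$ that contains $\x$ its valley. Its diameter is denoted by $\ell(\x)$, with $\ell=0$ outside the valleys. Equations~(\ref{cs}) and (\ref{sub}) imply
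\begin{equation}
\PP(\ell>y)\le Ce^{-cy},\qquad\Q(\ell>y)\le Ce^{\beta^2/2-cy}.\label{diam}
\end{equation}
Let $\chi$ be a smooth function with values in $[0,1]$, equal to one below $h$ and to zero above $(h+h_0)/2$.

For finite $\sigma$, put $b=\beta+\sigma$ and call a valley deep if the minimum of $\Phi$ on it is below $-b$. Our trial function is
\begin{equation}
\psi(\x)=\chi(\Phi(\x))\,\bm1\{\mathcal V(\x)\text{ deep}\}\,\frac{\int_{\mathcal V(\x)}m\,e_q}{\int_{\mathcal V(\x)}m}.
\end{equation}
It is smooth and bounded by one. Its gradient is at most $C|\nabla\Phi|$. The gradient vanishes unless $\Phi\ge h$ and the valley is deep, and there $m\le e^{-\beta h-\beta^2/2}$.

If $\mathcal V(\bm0)$ is deep, then either $\ell(\bm0)>\beta^3$ or $\Phi<-b$ somewhere in $\Lambda_{\beta^3}$. By Eqs.~(\ref{diam}) and (\ref{minbound}), this has probability at most $\beta^Ce^{-b^2/2}$. The event $|\nabla\Phi|>\beta^2$ has probability at most $Ce^{-c\beta^4}$ and contributes negligibly. Using $b^2+\beta^2\ge2\beta b$, we obtain
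\begin{equation}
\mathcal E(\psi)\le\beta^Ce^{-\beta(h+b)}.\label{energy}
\end{equation}

Next we evaluate $\psi(\bm0)$ under $\Q$. With probability tending to one, $B_1\subset\mathcal V(\bm0)\subset B_{\beta^3}$ and $\chi(\Phi(\bm0))=1$. Write
\begin{equation}
\beta[\Phi(\x)-\Phi(\bm0)]=\beta[\Psi(\x)-\Psi(\bm0)]+\beta^2[1-\Delta(\x)].
\end{equation}
For $1\le|\x|\le\beta^3$ this exceeds $c\beta^2$ with probability tending to one, since $\max|\Psi|$ over that region is of order $\sqrt{\ln\beta}$. For $\x=\y/\beta\in B_1$ it is at least $c\y^2-|\y|\max_{B_1}|\nabla\Psi|$, and it converges to $\y\cdot\nabla\Psi(\bm0)+\kappa\y^2/2$. Hence $\min_{\mathcal V(\bm0)}\Phi-\Phi(\bm0)\to0$, and dominated convergence gives
\begin{equation}
\psi(\bm0)\to\bm1\{\Psi(\bm0)<-\sigma\}\,e^{-i\kk\cdot\nabla\Psi(\bm0)/\kappa-\kk^2/2\kappa}
\end{equation}
in probability. It follows that both $\langle e_q,\psi\rangle$ and $\|\psi\|^2$ tend to $\N(-\sigma)e^{-\kk^2/\kappa}$.

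By self-adjointness and Eq.~(\ref{basic}),
\begin{equation}
|\langle e_q,\psi\rangle|\le\sqrt F\,\|\psi\|+\sqrt{t\,\mathcal E(\psi)}.
\end{equation}
If $\sigma>s+E_c-h$, the last term tends to zero by Eq.~(\ref{energy}), so $\liminf F\ge\N(-\sigma)e^{-\kk^2/\kappa}$. Letting $h\uparrow E_c$ and $\sigma\downarrow s$ proves Eq.~(\ref{II}). For $s=+\infty$ that inequality is trivial.

For $|\q|\ge e^{-\beta^2/5}$, Eq.~(\ref{III}) follows from Eq.~(\ref{II}), since $H\to1$ in its range of $t$. For smaller $|\q|$ we use a second trial function. Let $\bm c(\x)$ be the centroid of $\mathcal V(\x)$, and put
\begin{equation}
\psi'=e^{i\q\cdot\bm Z},\qquad\bm Z(\x)=\x+\chi(\Phi(\x))[\bm c(\x)-\x].
\end{equation}
The gradient of $\bm Z$ vanishes on $\{\Phi<h\}$, and elsewhere it is at most $C(1+\ell|\nabla\Phi|)$. Equation~(\ref{diam}) therefore gives
\begin{equation}
\mathcal E(\psi')\le Ce^{\beta(E_c-h)}/\tau_q,\qquad\|\psi'-e_q\|\le C\beta^2|\q|.
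\end{equation}
Since $\|\psi'\|=1$, we have
\begin{equation}
\sqrt F\ge1-\sqrt{t\,\mathcal E(\psi')}-\|\psi'-e_q\|.
\end{equation}
With $h>E_c-\epsilon/2$ the right hand side tends to one, which completes the proof of Eq.~(\ref{III}).

\section{Escape along the percolating network}
\label{sec:escape}

We now show that the shallow part $v=e_q-v_\sigma$ of the density wave relaxes. For fixed finite $\sigma$ and $\epsilon>0$, we claim that
\begin{equation}
\|P_{t/2}v\|\to0\quad\text{if}\quad t\ge e^{\epsilon\beta}\max(\tau_q,\tau_\alpha e^{\beta\sigma}).\label{shallow}
\end{equation}
This implies Eq.~(\ref{IV}). Indeed, if $s=-\infty$, that inequality is just Eq.~(\ref{I}). Otherwise we take $\sigma<s$ and reduce $\epsilon$ so that Eq.~(\ref{shallow}) applies. The triangle inequality and Eq.~(\ref{deep}) then give $\limsup F\le\N(-\sigma)e^{-\kk^2/\kappa}$, and we let $\sigma\uparrow s$.

The geometric input is constructed in Appendix~\ref{app:network}. Set $R=\beta^3$. There is a fixed level $h_1\le E_c+\epsilon/2$, and there are nonempty bounded open sets $K(\x)$ assigned to the points $\x$ in a translation covariant way. For large $\beta$ there are also events $\mathcal A\subset\mathcal R$ with the following properties.

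(i) $\PP(\mathcal R^c)\le e^{-R}$. On $\mathcal R$ we have $|\nabla\Phi|\le R$ in $\Lambda_{R^3}$, and all the sets $K(\x)$ with $|\x|\le1$ lie in a single component of $\{\Phi<h_1\}\cap\Lambda_{R^3-1}$.

(ii) $\Q(\mathcal A)\to1$. On $\mathcal A$ the origin belongs to that component.

Put $u=P_tv$ and $M=m\bm1\{\Phi\ge-\beta-\sigma\}$. Then $|u|\le1$, $\mathcal E(u)\le1/t$, and
\begin{equation}
\|P_{t/2}v\|^2=\E[Me_q^*u].\label{start}
\end{equation}
We introduce
\begin{equation}
\mu=e^{\beta^2/2+\beta\sigma},\qquad\nu=e^{\beta^2/2+\beta h_1}.
\end{equation}
Thus $M\le\mu$, $\E M\le1$ and $\E M^2\le\mu$, while $m\ge1/\nu$ on $\{\Phi<h_1\}$. The condition on $t$ implies
\begin{equation}
(\mu+\q^{-2})\,\nu/t\le2e^{-\epsilon\beta/2}.\label{small}
\end{equation}
Powers of $R$ are negligible in comparison with this gain.

Let $\bar u(\x)$ be the average of $u$ over the ball of radius $\delta=R^{-2}$ about $\x$. Let $I=\int_{\Lambda_{R^3}}m|\nabla u|^2$, so that $\E I\le R^C/t$. On $\mathcal R$, the weight $m$ changes by a bounded factor over distances of order $\delta$.

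Take two points $\x,\y$ of the component in (i), and follow a path between them through a grid of mesh $\delta$, erasing returns to the same cell. This gives a chain of at most $R^C$ points of the component, with steps of length at most $C\delta$. By the Poincar\'e inequality in a ball of radius $C\delta$, the squared change of $\bar u$ in one step is at most $C\delta^{2-d}\nu I$. Summing over the chain yields
\begin{equation}
|\bar u(\x)-\bar u(\y)|^2\le R^C\nu I.\label{chain}
\end{equation}

Let $w_0(\x)$ be the average of $\bar u$ over $K(\x)$. Let $w$ be the convolution of $w_0$ with a fixed smooth probability density supported in $B_1$. Then $|w|\le1$, and $w$ is $e_q$ times a stationary field. Its gradient at the origin is bounded by a constant times the oscillation of $w_0$ in $B_1$. Property (i) and Eq.~(\ref{chain}) give
\begin{equation}
\E|\nabla w|^2\le R^C\nu/t+Ce^{-R}.\label{gradw}
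\end{equation}
The weight $m$ no longer appears on the left hand side.

We can replace $u$ by $w$ in Eq.~(\ref{start}). The complement of $\mathcal A$ contributes at most $2\Q(\mathcal A^c)\to0$ to the difference. On $\mathcal A$, property (ii) and Eq.~(\ref{chain}) give
\begin{equation}
\E[M|\bar u-w|\bm1_{\mathcal A}]\le(R^C\mu\nu/t)^{1/2}\to0.
\end{equation}
Finally, we integrate $\nabla u$ along the segments from the origin to the points of $B_\delta$. The slow variation of $m$ and stationarity give
\begin{equation}
\E[m|u-\bar u|\bm1_{\mathcal A}]\le C\delta\,\E[m|\nabla u|]\le C\delta t^{-1/2}\to0.
\end{equation}

It remains to estimate $\E[f^*w]$ with $f=Me_q$. The covariances of $f$ and $w$ depend only on differences of positions, so these fields have spatial spectral measures $\Sigma_f$ and $\Sigma_w$. The Cauchy-Schwarz inequality in Fourier space gives
\begin{equation}
|\E[f^*w]|^2\le\int\frac{\Sigma_f(d\bm p)}{\bm p^2+e^{-R}}\int(\bm p^2+e^{-R})\,\Sigma_w(d\bm p).
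\end{equation}
The second integral is at most $\E|\nabla w|^2+e^{-R}$.

The measure $\Sigma_f$ has total mass at most $\mu$. It consists of an atom of weight $(\E M)^2\le1$ at $\bm p=\q$ and a continuous part. By Eq.~(\ref{cov}), the density of that part is at most $C\mu$. We split the first integral at $|\bm p|=1$. Since $d\ge2$, it is at most $\q^{-2}+C\mu R$. Thus
\begin{equation}
|\E[f^*w]|^2\le(\q^{-2}+C\mu R)\big(R^C\nu/t+Ce^{-R}\big).
\end{equation}
This tends to zero by Eq.~(\ref{small}), because $\q^{-2}\le e^{2\beta^2}$ and $R=\beta^3$. We have proved Eq.~(\ref{shallow}), and with it Eqs.~(\ref{main}) and (\ref{main2}).

\section{The relaxation time and the response function}
\label{sec:resp}

Equation~(\ref{main}) describes a two-step relaxation. In the window $\beta^{-2}\ll t\le e^{(1-\epsilon)\beta^2}$, the correlation stays on the plateau
\begin{equation}
F=e^{-\q^2/\kappa\beta^2}+o(1).
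\end{equation}
It leaves the plateau over an interval of $\ln t$ whose width is of order $\beta$.

Consider $e^{-\beta^2}\le|\q|\ll\beta$, where $F_0\to1$. For fixed $0<y<1$, define $t_y$ by $F(\q,t_y)=y$ and $s_y$ by $\N(-s_y)=y$. Equations~(\ref{II})--(\ref{IV}) give
\begin{equation}
\ln t_y=\max\{\ln\tau_\alpha+\beta s_y,\ \ln\tau_q\}+o(\beta).\label{ty}
\end{equation}
At fixed $\q\ne\bm0$, with the energy unit restored, the half-life therefore obeys
\begin{equation}
\ln t_{1/2}=\frac{\Delta(\bm0)}{T^2}+\frac{E_c}{T}+o\Big(\frac1T\Big).
\end{equation}

The second entry of Eq.~(\ref{ty}) is diffusive, since $\tau_q=1/(D_*\q^2)$ with $D_*=e^{-\beta^2/2-\beta E_c}$. This is the value suggested by critical path analysis. For $d=2$ it equals the exactly known long-time diffusion constant \cite{dean}, which provides an independent check.

The times $\tau_q$ and $\tau_\alpha$ coincide at $|\q|=e^{-\beta^2/4}$ in every dimension. By Eq.~(\ref{main2}), the exponent $1/4$ in Eq.~(\ref{main}) cannot be increased. We also have $\ln\tau_\alpha/\ln(1/D_*)\to2$. The local relaxation time thus grows as the square of $1/D_*$, to leading exponential order.

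The physical response function obeys the fluctuation dissipation relation $T\tilde R(\q,t)=-\rho_0\partial_tF$ for $t>0$ \cite{kim,lee}. By Eq.~(\ref{spectral}), its Fourier transform in time is
\begin{equation}
\tilde R(\q,\omega)=\frac{\rho_0}T\int\frac{\lambda}{\lambda-i\omega}\,n_q(d\lambda).
\end{equation}
Fix $\q\ne\bm0$, and take any sequence of nonzero frequencies along which $H(1/|\omega|)$ has a limit $\bar H$ as $\beta\to\infty$. Equation~(\ref{main}) gives $F(\q,y/|\omega|)\to\bar H$ for every $y>0$. The distribution of $\lambda/|\omega|$ under $n_q$ therefore converges on $[0,\infty]$ to $\bar H\delta_0+(1-\bar H)\delta_\infty$. The integrand above is a continuous function of $\lambda/|\omega|$ on this interval. Hence, uniformly in real $\omega$,
\begin{equation}
\tilde R(\q,\omega)=\frac{\rho_0}T\Big\{\frac12\erfc\Big[\frac{\ln(|\omega|\tau_\alpha)}{\sqrt2\,\beta}\Big]+o(1)\Big\}.\label{response}
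\end{equation}
The value $\rho_0/T$ of Ref.~\cite{lee} is the $\omega\to0$ end of this curve. At $|\omega|=1/\tau_\alpha$ the response has reached only half of it.

\section{Discussion and Conclusion}

We have obtained the density correlation function of a Brownian gas in a strong Gaussian random potential at all times, and the response function at all frequencies. The lower bounds come from trial functions that are constant in the interior of closed valleys. The upper bound comes from coarse graining the relaxing wave on the percolating network. The bounds meet because the percolation transition is sharp.

The result explains how the ergodicity found in Ref.~\cite{lee} coexists with the freezing seen in Refs.~\cite{konincks,kim}. At fixed $\q\ne\bm0$, taking $t\to\infty$ first gives $F=0$. Taking $T\to0$ first gives $F=1$, even on times as long as $e^{(1-\epsilon)\beta^2}$. A theory that omits activated escape can describe the plateau, but it misses the factor $H$.

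The error function itself is what a Gaussian trap model would suggest \cite{monthus,heuer}. Here it has been derived for the continuum dynamics, together with its position, its amplitude and its range of wave vectors.

Our estimates are asymptotic in $\beta$ and give no rate for the $o(1)$ terms. They do not resolve the final tail, where $F$ is already small, or the window $|\ln(t/\tau_q)|<\epsilon\beta$ at very small wave numbers. The positivity of $g$ enters the percolation estimates, and it ensures that a deep well drains into the network at the level $E_c$. A covariance with negative lobes surrounds each deep well with a barrier and needs a separate analysis, as do interacting particles.

\appendix

\section{Properties of the Gaussian disorder}
\label{app:gauss}

The Borell-TIS inequality \cite{adler} states that a bounded centered Gaussian field of maximal variance $\varsigma^2$ exceeds its expected maximum by $y$ with probability at most $e^{-y^2/2\varsigma^2}$. On a cube of side $1/\beta$, the expected maximum of $-\Phi$ is $O(1/\beta)$. Covering $\Lambda_L$ by such cubes gives, for $1\le b\le2\beta$ and $L\ge1$,
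\begin{equation}
\PP\big(\min_{\Lambda_L}\Phi<-b\big)\le C(L\beta)^de^{-b^2/2}.\label{minbound}
\end{equation}
Using unit cubes, we also obtain Gaussian tails for the maxima of $|\Phi|$ and $|\nabla\Phi|$ on $\Lambda_L$, with a prefactor $CL^d$.

Let $\Phi_r$ be the field obtained by multiplying $g$ by a smooth cutoff with values in $[0,1]$, equal to one on $B_{r/2}$ and to zero outside $B_r$. The variances of $\Phi-\Phi_r$ and its derivatives decay faster than any power of $r$. For fixed $\eta>0$ and large $r$, therefore,
\begin{equation}
\PP\big(\max_{\Lambda_L}|\Phi-\Phi_r|>\eta\big)\le CL^de^{-r^2}.\label{trunc}
\end{equation}

Finally, let $M(\x)$ be a square integrable function of $\Phi(\x)$. Expanding it in Hermite polynomials gives $\mathrm{Cov}[M(\bm0),M(\x)]=\sum_{n\ge1}a_n^2\Delta(\x)^n$, where $\sum a_n^2=\mathrm{Var}\,M$. Hence
\begin{equation}
\int d^d\x\,\big|\mathrm{Cov}[M(\bm0),M(\x)]\big|\le C\,\E M^2.\label{cov}
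\end{equation}

\section{Paths avoiding bad sites}
\label{app:holes}

We recall a standard construction \cite{antal}. Let the sites of $\mathbb Z^d$ be good or bad, with a fixed finite range of dependence, and let each be bad with probability at most $p$. Two sites are adjacent if their sup-norm distance is one. A hole is a connected component of bad sites, together with the sites that it separates from infinity for nearest-neighbor paths. A site in no hole is called free.

At most $C^j$ connected sets of $j$ sites contain or enclose a given site. Each of them is entirely bad with probability at most $p^{cj}$. For small $p$ and $n\ge0$, a given site therefore lies in a hole of diameter at least $n$ with probability at most
\begin{equation}
(Cp^c)^{n+1}.\label{peierls}
\end{equation}

Suppose that all holes meeting a set $S$ have diameter at most $n$. Two holes are either nested or not adjacent. Every connected subset of $S$ of diameter greater than $n$ thus contains a free site.

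Moreover, if a nearest-neighbor path in $S$ joins two free sites, then a path of good sites joins them within distance $n+1$ of the original path. To see this, take a bad component met by the path. Its outer boundary is good and connected \cite{timar}. That boundary contains the site just before the first visit and the site just after the last visit. Replace the intervening segment by a path in the boundary, and repeat.

\section{Connection of two points inside a box}
\label{app:twopoint}

Let $h>E_c$ be a continuity point of the nondecreasing function $\theta$. We prove that, as $R\to\infty$, uniformly in $\x,\y\in\Lambda_R$,
\begin{multline}
\PP\big(\x,\y\in\mathcal C_h,\text{ but they are not}\\\text{joined in }\{\Phi<h\}\cap\Lambda_{2R}\big)\to0.\label{two}
\end{multline}

For $d=2$ we have $h>0$. Apply Eq.~(\ref{sub}) to $-\Phi$. With probability tending to one, $\{\Phi\ge h\}$ does not cross $\Lambda_{2R}\setminus\Lambda_R$. This annulus then contains a circuit in $\{\Phi<h\}$ surrounding $\Lambda_R$, and the circuit joins $\x$ and $\y$.

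For $d\ge3$ we adapt the sprinkling argument of Benjamini and Tassion \cite{bt}. It has been used for other models in Refs.~\cite{dgrs,severo2}, and its use for smooth fields was suggested in Ref.~\cite{severo}. Fix $h'\in(E_c,h)$, and put $r=\lceil(\ln R)^{2/3}\rceil$ and $L=\ln r$.

Take a copy $\Phi'=g*W'$ of the potential. Let $\xi_i'$ be the integral of $W'$ over the unit lattice cube $i$, and let $g_i(\x)=\int_ig(\x-\y)d^d\y$. Then $\Phi'=\sum_i\xi_i'g_i+\Phi^\perp$, where $\Phi^\perp$ is independent of the standard normal variables $\xi_i'$. Let $\omega_i$ be further independent Bernoulli variables of parameter $p_0=e^{-C_2L^2}$, and set
\begin{equation}
J_i=C_1L\,\omega_i\,\bm1\{|\xi_i'|\le L\}.
\end{equation}
The constant $C_1$ is chosen below.

The distribution function of $\xi_i'-J_i$ exceeds $\N$ by at most $p_0$, and only on $[-(C_1+1)L,L]$. For large $C_2$ it is therefore bounded by $\N(\,\cdot+\eta)$, where $\eta=(h-h')/\int g$. Coupling by quantiles gives independent standard normal variables $\xi_i\le\xi_i'-J_i+\eta$. The field $\Phi=\sum_i\xi_ig_i+\Phi^\perp$ has the original law and satisfies
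\begin{equation}
\Phi\le\Phi'-\sum_iJ_ig_i+h-h'.\label{couple}
\end{equation}
In particular, the union $\mathcal C'$ of the unbounded components of $\{\Phi'<h'\}$ is contained in $\mathcal C_h$.

Tile space by boxes of side $r$. Call a box good if $\Phi'_r\le L$ on it and $|\xi_i'|\le L$ for all its unit cubes. These events have a fixed range of dependence on the lattice of boxes, and they fail with probability at most $Cr^de^{-cL^2}\to0$.

Since $r^2\gg\ln R$, Eqs.~(\ref{super}), (\ref{trunc}) and (\ref{peierls}) show that the following three statements hold with probability tending to one.

(a) Every box in $\Lambda_{2R}$ meets $\mathcal C'$.

(b) $|\Phi'-\Phi'_r|\le1$ on $\Lambda_{2R}$.

(c) All holes meeting $\Lambda_{2R}$ have diameter at most $R^{1/8}$ boxes.

We condition on a $W'$ for which (a)--(c) hold and $\x,\y\in\mathcal C'$. Call a unit cube open if it lies in a good box and $\omega_i=1$. For large $C_1$, Eq.~(\ref{couple}) shows that $\Phi<h$ on every open cube in $\Lambda_{2R}$.

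Choose a path in $\mathcal C'\cap\Lambda_{2R}$ to the boundary of $\Lambda_{2R}$ from each box, and also from $\x$ and from $\y$. There are at most $CR^d$ paths. Let $R_j=2R-j\sqrt R$ and $S_j=\Lambda_{R_{j-1}}\setminus\Lambda_{R_j}$, with the shells rounded to whole boxes. At stage $j$, two paths belong to the same class if they are connected through the chosen paths and the open cubes of $S_1,\dots,S_j$. Let $N_j$ be the number of classes at stage $j$ that contain a path starting in $\Lambda_{R_j}$.

Condition on the variables $\omega_i$ in the first $j-1$ shells. Suppose that at least two classes of stage $j-1$ contain paths starting in $\Lambda_{R_j}$, and let $U$ be one of them. A path of $U$ crosses $S_j$, and so does a path of another class. Divide $S_j$ into about $R^{1/4}$ subshells of thickness $R^{1/4}$. By (c) and Appendix~\ref{app:holes}, both paths meet free boxes in the middle third of each subshell. These boxes are joined by good boxes within that subshell.

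Every box on this route contains the starting point of a chosen path. Somewhere along the route, therefore, a point of $U$ and a point of a different class counted in $N_{j-1}$ lie in the same good box or in adjacent ones. A chain of at most $Cr$ unit cubes in those boxes joins the two points. The chain is open with probability at least $p_0^{Cr}=R^{-o(1)}$. Different subshells use independent variables. The probability that $U$ merges with no other class counted in $N_{j-1}$ is thus at most $e^{-R^{1/5}}$ for large $R$.

A union bound over classes gives $N_j\le\max(1,N_{j-1}/2)$, except with probability $CR^de^{-R^{1/5}}$. After $O(\ln R)$ stages we have $N_j=1$ and still $R_j\ge R$, so $\x$ and $\y$ are joined in $\{\Phi<h\}\cap\Lambda_{2R}$.

Each of the two points lies in $\mathcal C_h\setminus\mathcal C'$ with probability $\theta(h)-\theta(h')$. The left hand side of Eq.~(\ref{two}) is therefore at most $2[\theta(h)-\theta(h')]+o(1)$. Letting $h'\uparrow h$ finishes the proof.

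\section{Construction of the network used in Sec.~\ref{sec:escape}}
\label{app:network}

Choose a continuity point $h\in(E_c,E_c+\epsilon/4)$ of $\theta$, and write $\theta=\theta(h)>0$. Choose $0<\eta<\epsilon/8$ with $\theta(h+3\eta)<4\theta/3$, and put $h_1=h+2\eta$. We can then fix $l$ such that the origin is joined to distance $l$ in $\{\Phi<h+3\eta\}$ with probability less than $4\theta/3$.

We first note a consequence of Eq.~(\ref{two}). Apply it at scale $2R$, and integrate over $\x\in B_r$ and $\y\in\Lambda_{2R}$ with $r$ fixed. Outside an event of vanishing probability, the following holds whenever $B_r\cap\mathcal C_h$ has volume at least one: some point of $B_r$ is joined within $\{\Phi<h\}\cap\Lambda_{4R}$ to all of $\mathcal C_h\cap\Lambda_{2R}$ except a volume $o(R^d)$. We call the component of such a point the giant. By the ergodic theorem, the volume condition holds with probability tending to one as $r\to\infty$. The giant then fills a fraction $\theta+o(1)$ of any given cube of side $R$ in $\Lambda_{2R}$, in probability.

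Now let $R=\beta^3$. Tile space by cells of side $R$, with the origin of the tiling uniformly distributed and independent of $W$. This auxiliary shift makes the construction stationary. Call a cell $z$ good if both of the following hold.

(a) In the cube of half-side $5R$ centered on $z$, some component $K_z$ of $\{\Phi_R<h+\eta\}$ fills more than a fraction $2\theta/3$ of $z$ and of each adjacent cell.

(b) The points of $z$ that are joined to distance $R/2$ in $\{\Phi_R<h+\eta\}$ fill less than a fraction $4\theta/3$ of $z$.

A component as in (a) has diameter at least $R$, so all its points in $z$ are counted in (b). It follows that $K_z$ is unique, and that $K_z$ meets $K_{z'}$ whenever $z$ and $z'$ are adjacent good cells. These events have a fixed range of dependence under $\PP$. The same is true under $\Q$, which only shifts the white noise.

Under both laws we can write $\Phi_R=\Psi_R-\phi$, with a deterministic $\phi$ satisfying $0\le\phi\le\beta\Delta$. Here $\phi=0$ under $\PP$. By Eq.~(\ref{trunc}), we may assume $|\Psi-\Psi_R|\le\eta$ near the cell. The giant of $\{\Psi<h\}$ about the center of the cell then gives (a).

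For large $\beta$ we have $\phi\le\eta$ outside $B_\beta$. A point outside $B_{\beta+l}$ that is counted in (b) is therefore joined to distance $l$ in $\{\Psi<h+3\eta\}$. The excluded ball has negligible volume, so the ergodic theorem gives (b). Thus the probability that a cell is bad tends to zero, uniformly over cells, under both $\PP$ and $\Q$.

Define $K(\x)=K_z$, where $z$ is the free cell whose center is nearest to $\x$. Let $\mathcal R$ be the event that $|\Phi-\Phi_R|\le\eta$ and $|\nabla\Phi|\le R$ on $\Lambda_{R^3}$, and that all holes meeting this cube have diameter at most $R$ cells. Appendix~\ref{app:gauss} and Eq.~(\ref{peierls}) give $\PP(\mathcal R^c)\le e^{-R}$ for large $\beta$.

On $\mathcal R$, Appendix~\ref{app:holes} shows that the free cells used for $|\x|\le1$ lie in $\Lambda_{CR^2}$ and are joined there by good cells. The corresponding sets $K_z$ form a connected set on which $\Phi<h_1$. This is property (i) of Sec.~\ref{sec:escape}.

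Let $\mathcal A$ be the event that $\mathcal R$ occurs, that the cell $z_0$ containing the origin is free, and that $\bm0\in K_{z_0}$. The first two conditions have $\Q$-probability tending to one, by Eqs.~(\ref{cs}) and (\ref{peierls}).

For the third, fix $r$. Since $\Delta>0$, Eq.~(\ref{tilt}) implies that $B_r\subset\{\Phi_R<h+\eta\}$ with $\Q$-probability tending to one. The giant of $\{\Psi<h\}$ in $\Lambda_{4R}$ meets $B_r$ and fills the required fraction of $z_0$ and its neighbors. By uniqueness it lies in $K_{z_0}$, and then so does $B_r$. Letting first $\beta\to\infty$ and then $r\to\infty$ gives $\Q(\mathcal A)\to1$, which is property (ii).

\begin{thebibliography}{99}
\bibitem{evers} F. Evers \emph{et al.}, Phys. Rev. E \textbf{88}, 022125 (2013).
\bibitem{zwanzig} R. Zwanzig, Proc. Natl. Acad. Sci. USA \textbf{85}, 2029 (1988).
\bibitem{dean} D. S. Dean, I. T. Drummond, and R. R. Horgan, J. Stat. Mech. (2007) P07013.
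\bibitem{demasi} A. De Masi, P. A. Ferrari, S. Goldstein, and W. D. Wick, J. Stat. Phys. \textbf{55}, 787 (1989).
\bibitem{konincks} T. Konincks and V. Krakoviack, Soft Matter \textbf{13}, 5283 (2017).
\bibitem{kim} B. Kim, M. Fuchs, and V. Krakoviack, J. Stat. Mech. (2020) 023301.
\bibitem{lee} W. Lee and J. Yeo, arXiv:2006.06161.
\bibitem{bassler} H. B\"assler, Phys. Rev. Lett. \textbf{58}, 767 (1987).
\bibitem{monthus} C. Monthus and J.-P. Bouchaud, J. Phys. A \textbf{29}, 3847 (1996).
\bibitem{heuer} A. Heuer and A. Saksaengwijit, arXiv:0802.3515.
\bibitem{ahl} V. Ambegaokar, B. I. Halperin, and J. S. Langer, Phys. Rev. B \textbf{4}, 2612 (1971).
\bibitem{kozlov} S. M. Kozlov, Russ. Math. Surv. \textbf{44}(2), 91 (1989).
\bibitem{mathieu} P. Mathieu, Probab. Theory Relat. Fields \textbf{99}, 549 (1994).
\bibitem{bagchi} B. Bagchi, arXiv:2607.00767.
\bibitem{klo} T. Komorowski, C. Landim, and S. Olla, \emph{Fluctuations in Markov Processes} (Springer, 2012).
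\bibitem{severo} F. Severo, \emph{Sharp phase transition for Gaussian percolation in all dimensions}, arXiv:2105.05219.
\bibitem{drrv} H. Duminil-Copin, A. Rivera, P.-F. Rodriguez, and H. Vanneuville, Ann. Probab. \textbf{51}, 228 (2023).
\bibitem{adler} R. J. Adler and J. E. Taylor, \emph{Random Fields and Geometry} (Springer, 2007).
\bibitem{antal} P. Antal and A. Pisztora, Ann. Probab. \textbf{24}, 1036 (1996).
\bibitem{timar} \'A. Tim\'ar, Proc. Am. Math. Soc. \textbf{141}, 475 (2013).
\bibitem{bt} I. Benjamini and V. Tassion, Ann. Inst. H. Poincar\'e Probab. Stat. \textbf{53}, 997 (2017).
\bibitem{dgrs} H. Duminil-Copin, S. Goswami, P.-F. Rodriguez, and F. Severo, Duke Math. J. \textbf{172}, 839 (2023).
\bibitem{severo2} F. Severo, \emph{Slab percolation for the Ising model revisited}, Electron. Commun. Probab. \textbf{29} (2024).
\end{thebibliography}

\end{document}
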